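\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}

\DeclareMathOperator\Mat{M}
\DeclareMathOperator\E{E}
\DeclareMathOperator\St{St}
\DeclareMathOperator\K{K}
\DeclareMathOperator\KU{KU}
\DeclareMathOperator\HH{H}
\DeclareMathOperator\st{st}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\Spin{Spin}
\DeclareMathOperator\Max{Max}

\newcommand{\up}[2]{{}^{#1}{#2}}

\title{Nilpotent action of \(\K_1\) on the nonstable \(\K_2\)-functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Bak's nilpotency theorem from \(\K_1\) to \(\K_2\). If \(A\) is a finite algebra over a commutative ring of finite Bass--Serre dimension and \(n \geq 4\), then \(\SL(n, A)\) acts nilpotently on \(\K_2(n, A)\). The nilpotency class is at most linear in the dimension, and examples show that linear growth occurs for every such \(n\). As an application, finite presentability of \(\SL(n, R)\) over a finitely generated commutative ring is detected by the first two integral homology groups.
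\end{abstract}

\section{Introduction}

Outside the stable range the group \(\K_1(n, R) = \GL(n, R) / \E(n, R)\) of a commutative ring need not be abelian, as W. van der Kallen showed in \cite{KallenOrbits}. In \cite{Bak} A. Bak found the right substitute for commutativity: if \(R\) has finite Bass--Serre dimension and \(n \geq 3\), then \(\SL(n, R) / \E(n, R)\) is nilpotent. His theorem covers finite algebras as well. It was later carried over to unitary groups by R. Hazrat \cite{Hazrat} and to Chevalley groups by R. Hazrat and N. Vavilov \cite{HazratVavilov}. A. Stepanov \cite{Stepanov} obtained a multi-relative version.

The next group \(\K_2(n, R)\) is central in the Steinberg group for \(n \geq 4\), and \(\GL(n, R)\) acts on it \cite{KallenPresentation, TulenbaevSchur, Voronetsky}. Thus \(\K_2(n, R)\) is a module over \(\K_1(n, R)\). For \(n \geq 5\) this is the action of \(\pi_1\) on \(\pi_2\) of the space \(\mathrm B\!\GL(n, R)^+\). In the stable range the action is trivial, and the counterpart of Bak's theorem in degree two is the following problem. Is the action of \(\SL(n, R)\) nilpotent whenever \(R\) is finite-dimensional? For \(n \geq 5\) this amounts to asking whether the second Postnikov section of \(\mathrm B\!\SL(n, R)^+\) is a nilpotent space.

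We know of no earlier treatment of this problem beyond the stable range. The closest result is due to A. Lavrenov, S. Sinchuk, and E. Voronetsky \cite{LSV}. For smooth algebras over a field and \(n \geq 5\) they identify \(\K_2(n, R)\) with a motivic homotopy group, which makes it accessible to obstruction theory. We solve the problem with no assumptions of regularity or commutativity. The group \(\SL(n, A)\) for a non-commutative algebra is defined in section 2.

\begin{theorem*}
Let \(n \geq 4\) and \(A\) be a finite algebra over a commutative ring of Bass--Serre dimension at most \(d\). Then \(\SL(n, A)\) acts on \(\K_2(n, A)\) nilpotently of class at most \(\max(1, d - n + 4)\). For all \(n \geq 4\) and \(d \geq 0\) there is a finitely generated commutative \(\mathbb R\)-algebra of dimension at most \(d\) for which the class is at least \(\lfloor d / 2 \rfloor - n + 3\).
\end{theorem*}

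One cannot replace \(\SL\) by \(\GL\) here, and for \(n = 3\) already centrality fails \cite{Wendt}. We also prove a statement free of the dimension: over any commutative ring every \(g \in \SL(n, R)\) satisfies \((g - 1)^{n^2 + 1} = 0\) on \(\K_2(n, R)\). Finally, for finitely generated \(R\) and \(n \geq 4\) we show that \(\SL(n, R)\) is finitely presented if and only if its groups \(\HH_1\) and \(\HH_2\) are finitely generated. We do not determine the exact growth rate of the class between \(d / 2\) and \(d\), and we prove nothing about the higher homotopy groups.

The induction on dimension follows Bak \cite{Bak}; its topological prototype is G. Whitehead's estimate of the nilpotency class by the category \cite{Whitehead}. The new step is proposition \ref{Disjoint}, which says that a matrix acts trivially on an element of \(\K_2\) if their supports are disjoint. Its proof needs the action of a localized Steinberg group on the Steinberg pro-group from \cite{Voronetsky}.

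Section 2 lists the known results that we use. In section 3 we study matrices congruent to the identity modulo unboundedly high powers of a scalar. The upper bounds are proved in section 4 and the lower bounds in section 5. Section 6 deals with finite presentability.

\section{Steinberg groups}

Throughout the paper \(n \geq 4\). We write \(\up gh = ghg^{-1}\) and \([g, h] = ghg^{-1}h^{-1}\). The letters \(K\) and \(R\) denote commutative unital rings. A finite \(K\)-algebra is an associative unital \(K\)-algebra \(A\) that is finitely generated as a module. For \(s \in K\) we put \(A_s = A[s^{-1}]\).

The group \(\St(n, A)\) has generators \(x_{ij}(a)\) for \(1 \leq i \neq j \leq n\), \(a \in A\), and relations
\begin{enumerate}[label = (St\arabic*)]
\item \(x_{ij}(a)\, x_{ij}(b) = x_{ij}(a + b)\);
\item \([x_{ij}(a), x_{kl}(b)] = 1\) for \(j \neq k\) and \(i \neq l\);
\item \([x_{ij}(a), x_{jk}(b)] = x_{ik}(ab)\) for \(i \neq k\).
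\end{enumerate}
It is perfect by (St3). The homomorphism \(\st \colon \St(n, A) \to \GL(n, A)\) sends \(x_{ij}(a)\) to \(1 + ae_{ij}\), it has image \(\E(n, A)\) and kernel \(\K_2(n, A)\). Matrices from \(\E(n, A)\) are called elementary. All these functors commute with filtered colimits.

We need the following result \cite[theorem 2]{Voronetsky}, see also \cite{KallenPresentation, TulenbaevSchur}. If \(A\) is a finite algebra, then \(\K_2(n, A)\) is central in \(\St(n, A)\), and \(\GL(n, A)\) acts on \(\St(n, A)\) by automorphisms in such a way that
\[\st(\up gw) = g \st(w) g^{-1}, \qquad \up{\st(v)}w = vwv^{-1}.\]
Hence \(\K_2(n, A)\) is a \(\GL(n, A)\)-module on which \(\E(n, A)\) acts trivially. When this module is written additively, \((g - 1)x\) stands for \(\up gx\, x^{-1}\). A group \(\Gamma\) acts on a module \(M\) nilpotently of class at most \(c\) if \((g_1 - 1) \cdots (g_c - 1) M = 0\) for all \(g_i \in \Gamma\).

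\begin{lemma}\label{Unique}
Let \(\pi \colon P \to P'\) be a homomorphism with central kernel and \(H\) be a perfect group. If \(f, f' \colon H \to P\) are homomorphisms with \(\pi f = \pi f'\), then \(f = f'\).
\end{lemma}
\begin{proof}
The map \(h \mapsto f(h) f'(h)^{-1}\) is a homomorphism from \(H\) to an abelian group.
\end{proof}

In particular, the action of \(\GL\) on \(\St\) is compatible with all ring homomorphisms between finite algebras, even if their base rings are different.

For a topological space \(Y\) we write \(\delta(Y) \leq d\) if \(Y\) is a finite union of noetherian subspaces of dimension at most \(d\). The inequality \(\delta(Y) \leq -1\) means that \(Y\) is empty. The Bass--Serre dimension of \(K\) is \(\delta(K) = \delta(\Max(K))\). For noetherian \(K\) it does not exceed the Krull dimension. The stable rank of a finite \(K\)-algebra is at most \(\delta(K) + 1\) by \cite[chapter V]{Bass}. If the stable rank of \(A\) is at most \(n - 2\), then \(\K_2(n, A)\) injects into the stable group \(\K_2(A)\) by \cite{KallenStability, SuslinTulenbaev}.

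\begin{lemma}\label{Stable}
If \(A\) is a finite \(K\)-algebra and \(\delta(K) \leq n - 3\), then \(\GL(n, A)\) acts trivially on \(\K_2(n, A)\).
\end{lemma}
\begin{proof}
Let \(\iota \colon \St(n, A) \to \St(A)\) be the map to the stable Steinberg group and \(g \in \GL(n, A)\). The matrix \(g \oplus g^{-1}\) is elementary, so it has a preimage \(v \in \St(A)\). Lemma \ref{Unique} gives \(\iota(\up gw) = v\, \iota(w)\, v^{-1}\) for all \(w\). If \(w \in \K_2(n, A)\), then the right hand side equals \(\iota(w)\), and \(\iota\) is injective on \(\K_2(n, A)\).
\end{proof}

Let \(\SL(n, A)\) be the group of those \(g \in \GL(n, A)\) that become elementary over \(S^{-1}A\) for every multiplicative subset \(S \subseteq K\) with semi-local \(S^{-1}K\). For \(A = K\) this is the group of matrices of determinant \(1\). Any localization map sends \(\SL(n, A)\) to \(\SL(n, S^{-1}A)\).

\section{Infinitesimal matrices}

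In this section we fix a finite \(K\)-algebra \(A\) and an element \(s \in K\). Let \(A^{(N)}\) be the additive group of \(A\) with the multiplication \((a, b) \mapsto s^N ab\). Let \(\St^{(N)}\) be the group given by (St1)--(St3) over this non-unital ring, with generators \(x^{(N)}_{ij}(a)\). Multiplication by \(s\) induces homomorphisms \(A^{(N + 1)} \to A^{(N)}\) and \(\St^{(N + 1)} \to \St^{(N)}\). We regard the resulting towers as pro-objects \(A^{(\infty)}\) and \(\St^{(\infty)}\). Note that \(\St^{(0)} = \St(n, A)\). For \(v = a / s^k \in A_s\) the maps \(A^{(N + k)} \to A^{(N)}\) of left and right multiplication by \(a\) define endomorphisms \(b \mapsto vb\) and \(b \mapsto bv\) of the additive pro-group \(A^{(\infty)}\).

By \cite[proposition 2]{Voronetsky}, the group \(\St(n, A_s)\) acts on \(\St^{(\infty)}\) by automorphisms of pro-groups, and the following identities between morphisms \(A^{(\infty)} \to \St^{(\infty)}\) hold:
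\begin{equation}\label{Action}
\begin{aligned}
\up{x_{ij}(v)}{x_{kl}(b)} &= x_{kl}(b) && \text{for } j \neq k,\ i \neq l;\\
\up{x_{ij}(v)}{x_{jk}(b)} &= x_{ik}(vb)\, x_{jk}(b) && \text{for } i \neq k;\\
\up{x_{ij}(v)}{x_{ki}(b)} &= x_{kj}(-bv)\, x_{ki}(b) && \text{for } j \neq k.
\end{aligned}
\end{equation}
The minus sign is omitted in the arXiv version of that proposition; it is forced by the equivariance of \(\st\) asserted there.

We now replace pro-groups by ordinary groups. For a set \(Y\) let \(Y^\omega\) be the set of sequences in \(Y\), where two sequences are identified if they agree from some place on. For a tower \(Y^{(\infty)}\) put
\[\mathcal P(Y^{(\infty)}) = \varprojlim_N\, (Y^{(N)})^\omega.\]
This construction is known from the homotopy theory of towers \cite{Grossman}. It is functorial for morphisms of pro-sets and preserves finite products. Therefore it takes pro-groups to groups and preserves identities between morphisms.

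The ring \(\mathcal P(A^{(\infty)})\) consists of the families \(b = (b_N)_{N \geq 0}\) with \(b_N \in A^\omega\) and \(b_N = s b_{N + 1}\). Its multiplication and its \(A_s\)-bimodule structure are
\[(bb')_N = s^N b_N b'_N, \qquad (\tfrac a{s^k}\, b)_N = a b_{N + k}, \qquad (b\, \tfrac a{s^k})_N = b_{N + k} a.\]
Choose generators \(a_1, \ldots, a_p\) of the \(K\)-module \(A\) and let
\[I = \mathcal P(K^{(\infty)}), \qquad J = \sum_{i = 1}^p I a_i \subseteq \mathcal P(A^{(\infty)}).\]
Since \(I\) is a non-unital \(K_s\)-algebra, \(J\) is closed under multiplication and is an \(A_s\)-subbimodule. So we have unital rings
\[C = A \ltimes J, \qquad C' = A_s \ltimes J.\]
They are finite algebras over the commutative rings \(K \ltimes I\) and \(K_s \ltimes I\), with the same generators \(a_i\). Besides the obvious maps \(A \to C \to A\) and \(C \to C'\) there is a ring homomorphism \(\rho \colon C \to A^\omega\), \(a + b \mapsto a + b_0\). It induces a group homomorphism
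\[\varepsilon \colon \St(n, C) \to \St(n, A)^\omega, \qquad x_{ij}(c) \mapsto \bigl(x_{ij}(\rho(c)_m)\bigr)_m.\]
The next lemma is a variant of M.\,S. Tulenbaev's lifting property for uniquely divisible ideals \cite{TulenbaevPolynomial}.

\begin{lemma}\label{Lifting}
If \(z \in \St(n, C)\) has trivial images in \(\St(n, A)\) and in \(\St(n, C')\), then \(\varepsilon(z) = 1\).
\end{lemma}
\begin{proof}
Let \(U = \mathcal P(\St^{(\infty)})\). The generators of \(\St^{(\infty)}\) give maps \(y_{ij} \colon J \to U\) satisfying (St1)--(St3). The group \(\St(n, A_s)\) acts on \(U\), and the formulas \eqref{Action} hold for the elements \(y_{ij}(b)\). We claim that
\[\Psi' \colon \St(n, C') \to U \rtimes \St(n, A_s), \qquad x_{ij}(v + b) \mapsto y_{ij}(b)\, x_{ij}(v)\]
is well-defined. The first formula in \eqref{Action} gives (St1) and (St2). It follows that the commutator \([y_{ij}(b)\, x_{ij}(v), y_{jk}(b')\, x_{jk}(v')]\) may be expanded bimultiplicatively, because the four commutators of the factors are
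\[y_{ik}(bb'), \quad y_{ik}(bv'), \quad y_{ik}(vb'), \quad x_{ik}(vv'),\]
and they commute with all the factors. This gives (St3). In the same way we get \(\Psi \colon \St(n, C) \to U \rtimes \St(n, A)\), where \(\St(n, A)\) acts through \(\St(n, A_s)\).

The projection \(\St^{(\infty)} \to \St^{(0)} = \St(n, A)\) is \(\St(n, A)\)-equivariant. Indeed, fix a generator \(x_{ij}(a)\) and compare the two morphisms \(\St^{(\infty)} \to \St(n, A)\) obtained by acting before and after the projection. By \eqref{Action}, for some \(N\) they are represented by homomorphisms on \(\St^{(N)}\) that agree on all \(x^{(N)}_{kl}(b)\) with \((k, l) \neq (j, i)\). For a third index \(k\) the element \(x_{ji}^{(2N)}(b)\) maps to \([x^{(N)}_{jk}(b), x^{(N)}_{ki}(1)]\). So the two homomorphisms agree on the image of \(\St^{(2N)}\).

Applying \(\mathcal P\) we get an equivariant map \(U \to \St(n, A)^\omega\). Together with the inclusion of constant sequences it defines a homomorphism
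\[q \colon U \rtimes \St(n, A) \to \St(n, A)^\omega,\]
and \(q \Psi = \varepsilon\) as one sees on generators. Now write \(\Psi(z) = (u, h)\). Here \(h\) is the image of \(z\) in \(\St(n, A)\), so \(h = 1\). The map \(\Psi'\) sends the image of \(z\) in \(\St(n, C')\) to \((u, 1)\), so \(u = 1\) as well.
\end{proof}

\begin{prop}\label{Disjoint}
Let \(A\) be a finite \(K\)-algebra and \(s, t \in K\) generate the unit ideal. Suppose that \(x \in \K_2(n, A)\) vanishes in \(\K_2(n, A_s)\) and \(g \in \GL(n, A)\) is elementary over \(A_t\). Then \(\up gx = x\).
\end{prop}
\begin{proof}
For every \(m\) the element \(t\) is invertible modulo \(s^m\), hence \(g\) is elementary over \(A / s^m A\). Elementary matrices lift along surjections, so there are
\[g_m = 1 + s^m u_m \in g \E(n, A), \qquad u_m \in \Mat(n, A).\]
We have \(\up{g_m}x = \up gx\) for all \(m\). The matrix \(u'_m = -u_m g_m^{-1}\) commutes with \(u_m\) and satisfies \(u_m + u'_m + s^m u_m u'_m = 0\). Put
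\[b_N = (s^{m - N} u_m)_{m \geq N}, \qquad b'_N = (s^{m - N} u'_m)_{m \geq N}.\]
Expressing the entries of \(u_m\) and \(u'_m\) through \(a_1, \ldots, a_p\) we see that \(b = (b_N)\) and \(b' = (b'_N)\) are matrices over \(J\). Moreover, \(b + b' + bb' = b + b' + b'b = 0\). Thus \(\gamma = 1 + b\) lies in \(\GL(n, C)\), and \(\rho(\gamma) = (g_m)_m\).

Consider \(x\) as an element of \(\St(n, C)\) and let \(z = \up \gamma x\, x^{-1}\). The image of \(z\) in \(\St(n, A)\) is trivial because \(\gamma\) maps to \(1\). Its image in \(\St(n, C')\) is trivial because \(A \to C'\) factors through \(A_s\), where \(x\) vanishes. By lemma \ref{Lifting}, \(\varepsilon(\up \gamma x) = \varepsilon(x)\) is the constant sequence \(x\).

On the other hand, the sequence \((g_m)\) acts on \(\St(n, A)^\omega\) termwise. The homomorphisms \(w \mapsto \varepsilon(\up \gamma w)\) and \(w \mapsto \up{(g_m)}{\varepsilon(w)}\) on \(\St(n, C)\) have the same composition with \(\St(n, A)^\omega \to \GL(n, A)^\omega\). The kernel \(\K_2(n, A)^\omega\) of the latter map is central, so they coincide by lemma \ref{Unique}. Hence \(\up{g_m}x = x\) for large \(m\).
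\end{proof}

\section{Nilpotent filtration}

For a finite \(K\)-algebra \(A\) and \(j \geq 0\) let
\[F^j \K_2(n, A) = \bigcap_{\delta(S^{-1}K) \leq j} \ker\bigl(\K_2(n, A) \to \K_2(n, S^{-1}A)\bigr),\]
where \(S\) runs over multiplicative subsets of \(K\). This is a descending chain of submodules, modeled on the filtration of \(\K_1\) from \cite{Bak}. We denote by \(V(t)\) the set of maximal ideals containing \(t\).

\begin{lemma}\label{Drop}
Let \(g_1, \ldots, g_k \in \SL(n, A)\) and \(Y \subseteq \Max(K)\) be a subspace with \(\delta(Y) \leq e\), where \(e \geq 0\). Then there is \(t \in K\) such that all \(g_i\) are elementary over \(A_t\) and \(\delta(Y \cap V(t)) \leq e - 1\).
\end{lemma}
\begin{proof}
Write \(Y\) as a finite union of irreducible noetherian subspaces \(Y_l\) of dimension at most \(e\) and choose \(\mathfrak m_l \in Y_l\). The localization of \(K\) at \(S = K \setminus \bigcup_l \mathfrak m_l\) is semi-local. So the \(g_i\) are elementary over \(S^{-1}A\), and therefore over \(A_t\) for some \(t \in S\). Each \(Y_l \cap V(t)\) is a proper closed subset of \(Y_l\).
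\end{proof}

\begin{theorem}\label{Filtration}
Let \(A\) be a finite \(K\)-algebra and \(n \geq 4\). Then
\begin{enumerate}[label = (\roman*)]
\item \((g - 1) \K_2(n, A) \subseteq F^{n - 3} \K_2(n, A)\) for all \(g \in \GL(n, A)\);
\item \((g - 1) F^j \K_2(n, A) \subseteq F^{j + 1} \K_2(n, A)\) for all \(g \in \SL(n, A)\) and \(j \geq 0\);
\item \(F^d \K_2(n, A) = 0\) if \(\delta(K) \leq d\).
\end{enumerate}
In particular, if \(\delta(K) \leq d\), then \(\SL(n, A)\) acts on \(\K_2(n, A)\) nilpotently of class at most \(\max(1, d - n + 4)\).
\end{theorem}
\begin{proof}
The first claim is lemma \ref{Stable}, and for the third one take \(S = \{1\}\). Localization maps preserve \(\SL\) and \(F^j\). So for (ii) it suffices to show that \((g - 1) x = 0\) whenever \(\delta(K) \leq j + 1\), \(g \in \SL(n, A)\), and \(x \in F^j \K_2(n, A)\).

By lemma \ref{Drop} there is \(t \in K\) such that \(g\) is elementary over \(A_t\) and \(\delta(V(t)) \leq j\). Let \(S = 1 + tK\). The element \(t\) lies in the Jacobson radical of \(S^{-1}K\), and \(S^{-1}K / t S^{-1}K = K / tK\). Hence \(\Max(S^{-1}K)\) is homeomorphic to \(V(t)\). It follows that \(x\) vanishes over \(S^{-1}A\), and so over \(A_s\) for some \(s \in 1 + tK\). Now apply proposition \ref{Disjoint}.
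\end{proof}

For finitely generated subgroups the dimension of the base ring is irrelevant. As in \cite{Stepanov}, it is enough to localize generic matrices.

\begin{theorem}\label{Engel}
Let \(R\) be any commutative ring, \(n \geq 4\), and \(\Gamma \leq \SL(n, R)\) be a subgroup with \(k\) generators. Then \(\Gamma\) acts on \(\K_2(n, R)\) nilpotently of class at most \(k(n^2 - 1) + 2\).
\end{theorem}
\begin{proof}
The coordinate ring of the \(\mathbb Z\)-scheme \(\SL_n^k\) is noetherian of dimension \(r = k(n^2 - 1) + 1\). Apply lemma \ref{Drop} \(r + 1\) times to its \(k\) generic matrices and then specialize them to the generators of \(\Gamma\). We get elements \(t_0, \ldots, t_r\) generating the unit ideal of \(R\) such that all elements of \(\Gamma\) are elementary over each \(R_{t_i}\).

It remains to prove the following for every commutative ring \(R\) and every \(r \geq 0\). If \(t_0, \ldots, t_r\) generate the unit ideal and \(g_i \in \GL(n, R)\) is elementary over \(R_{t_i}\), then \((g_r - 1) \cdots (g_0 - 1) x = 0\) for all \(x \in \K_2(n, R)\). For \(r = 0\) the matrix \(g_0\) is elementary. For \(r > 0\) write \(1 = s + c t_r\) with \(s \in \sum_{i < r} t_i R\). The elements \(t_0, \ldots, t_{r - 1}\) generate the unit ideal of \(R_s\), so \((g_{r - 1} - 1) \cdots (g_0 - 1) x\) vanishes over \(R_s\) by induction. By proposition \ref{Disjoint} it is fixed by \(g_r\).
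\end{proof}

\section{Lower bounds}

Let \(X\) be a compact real algebraic set and \(R\) be the ring of regular functions on \(X\), i.e. of the fractions of polynomial functions whose denominators have no zeros on \(X\). It is dense in \(C(X, \mathbb R)\). Let \(P\) be the universal covering group of the identity component of the Banach--Lie group \(C(X, \SL(n, \mathbb R))\). The kernel of the covering is the central subgroup
\[\Lambda = \pi_1 C(X, \SL(n, \mathbb R)) = \pi_1 C(X, \SO(n)).\]
The group \(\GL(n, R)\) acts on \(P\) and on \(\Lambda\) by conjugation.

\begin{lemma}\label{Realization}
There is a surjective homomorphism \(\K_2(n, R) \to \Lambda\) of \(\GL(n, R)\)-modules.
\end{lemma}
\begin{proof}
Send \(x_{ij}(a)\) to the class of the path \(\tau \mapsto 1 + \tau a e_{ij}\). Every Steinberg relation takes place in a conjugate of the group of unitriangular matrix functions, which is contractible. So we get a homomorphism \(\theta \colon \St(n, C(X, \mathbb R)) \to P\). The induced map \(\St(n, R) \to P\), also denoted by \(\theta\), is \(\GL(n, R)\)-equivariant by lemma \ref{Unique} and maps \(\K_2(n, R)\) to \(\Lambda\).

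A matrix function \(m\) of determinant \(1\) close to the identity has a Gauss decomposition. Its diagonal factor is the image of the product of the words \(w_{i, i + 1}(c_i)\, w_{i, i + 1}(-1)\), where \(c_i\) are the leading principal minors of \(m\) and \(w_{ij}(c) = x_{ij}(c)\, x_{ji}(-c^{-1})\, x_{ij}(c)\). This gives a word \(\sigma(m)\) of fixed shape with \(\st(\sigma(m)) = m\) and \(\sigma(1) = 1\). Its coefficients depend continuously on \(m\) and lie in \(R\) if the entries of \(m\) do. Thus \(\theta \sigma\) is the local section of the covering at the identity.

The connected group \(P\) is generated by any neighborhood of the identity, hence by the elements \(\theta(x_{ij}(a))\) with continuous \(a\). So \(\theta(\St(n, R))\) is dense in \(P\). Given \(\lambda \in \Lambda\), choose \(y \in \St(n, R)\) such that \(\lambda^{-1} \theta(y)\) is close to the identity. Then \(\lambda^{-1} \theta(y) = \theta(\sigma(\st(y)))\), and the element \(y\, \sigma(\st(y))^{-1} \in \K_2(n, R)\) maps to \(\lambda\).
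\end{proof}

We detect iterated commutators in \(\Lambda\) by complex topological K-theory \(\KU\). The computation is akin to V. Rao's proof that the orthogonal groups are not homotopy nilpotent \cite{Rao}. Let \(\Delta\) be the complex spin representation of \(\Spin(n)\) for odd \(n\) and a half-spin representation for even \(n\). Let \(\Lambda_0 \leq \Lambda\) consist of the families of loops in \(\SO(n)\) that are contractible at each point of \(X\). Such a family \(\lambda\) lifts uniquely to a family of based loops in \(\Spin(n)\). The lift acts on \(\Delta\), so it is a clutching function of a vector bundle on \(X \times S^2\). Subtracting the trivial bundle and applying Bott periodicity we get a homomorphism
\[\nu \colon \Lambda_0 \to \KU^0(X).\]
We normalize the Bott isomorphism so that a bundle \(V\) with the clutching function \(z \in S^1\) corresponds to \([V]\).

For \(g \colon X \to \SO(n)\) let \(L_g\) be the complex line bundle associated with the pullback of the double covering \(\Spin(n) \to \SO(n)\). The local lifts of \(g\) define an isomorphism \(\Delta \otimes L_g \to \Delta\) of bundles on \(X\). It transforms the clutching function \(\lambda \otimes 1\) into that of \(g \lambda g^{-1}\). Therefore
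\begin{equation}\label{Twist}
\nu((g - 1) \lambda) = ([L_g] - 1)\, \nu(\lambda).
\end{equation}

\begin{theorem}\label{Lower}
For all \(n \geq 4\) and \(k \geq 0\) there are a finitely generated commutative \(\mathbb R\)-algebra \(R_0\) of Krull dimension \(2k + 2n - 4\), matrices \(g_1, \ldots, g_k \in \SL(n, R_0)\), and \(x \in \K_2(n, R_0)\) such that \((g_1 - 1) \cdots (g_k - 1) x \neq 0\).
\end{theorem}
\begin{proof}
Let \(Q\) be the manifold of oriented planes in \(\mathbb R^n\), realized by unit decomposable bivectors. Realize \(\mathbb{RP}^2\) by orthogonal projectors of rank one in \(\mathbb R^3\). Take the algebraic set \(X = (\mathbb{RP}^2)^k \times Q\) of dimension \(2k + 2n - 4\). Let \(g_i = (2p_i - 1) \oplus 1_{n - 3}\), where \(p_i\) is the projector from the \(i\)-th factor. The map \(p \mapsto 2p - 1\) is the standard inclusion \(\mathbb{RP}^2 \subset \mathbb{RP}^3 = \SO(3)\). Hence \(L_{g_i}\) is the pullback of the complexified tautological bundle \(L\) from the \(i\)-th factor. The class \([L] - 1\) generates the summand \(\mathbb Z / 2\) of \(\KU^0(\mathbb{RP}^2) = \mathbb Z \oplus \mathbb Z / 2\).

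For a plane \(q \in Q\) with an oriented orthonormal basis \(e, f\) let \(r_q\) be the loop in \(\SO(n)\) with the lift \(\cos \pi \tau + ef \sin \pi \tau\), \(0 \leq \tau \leq 1\). Let \(\Sigma_q \subset \Delta\) be the eigenspace of \(ef\) with the eigenvalue \(\mathrm i\). Up to the scalar factor \(\exp(-\pi \mathrm i \tau)\), the lift acts by \(z = \exp(2 \pi \mathrm i \tau)\) on \(\Sigma_q\) and trivially on its orthogonal complement. Fix \(q_0 \in Q\). The family \(\lambda = (r_q r_{q_0}^{-1})_q\) lies in \(\Lambda_0\), and \(\nu(\lambda)\) is the pullback of
\[\xi = [\Sigma] - \operatorname{rank} \Sigma \in \KU^0(Q).\]
Identify \(Q\) with the complex quadric of dimension \(n - 2\) by \(q \mapsto \mathbb C(e - \mathrm i f)\). With the convention \(e^2 = -1\), the space \(\Sigma_q\) is the kernel of the Clifford multiplication by \(e - \mathrm i f\), so \(\Sigma\) is a spinor bundle. By \cite{Kapranov}, the spinor bundles (there are one or two of them) and \(\mathcal O, \mathcal O(1), \ldots, \mathcal O(n - 3)\) form a full exceptional collection on the quadric. Since the quadric is cellular, their classes form a basis of \(\KU^0(Q)\). In particular, \(\xi\) is not divisible by \(2\).

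So both \([L] - 1\) and \(\xi\) are non-zero in K-theory modulo \(2\). This theory has an associative multiplication compatible with the reduction map \cite{ArakiToda}. Its coefficient ring is a graded field, so the K\"unneth map is an isomorphism. By \eqref{Twist},
\[\nu\bigl((g_1 - 1) \cdots (g_k - 1) \lambda\bigr) = ([L] - 1) \times \cdots \times ([L] - 1) \times \xi \neq 0.\]
Choose a preimage \(x \in \K_2(n, R)\) of \(\lambda\) by lemma \ref{Realization}. Then \((g_1 - 1) \cdots (g_k - 1) x \neq 0\). Finally, \(R\) is a filtered union of principal localizations of the ring of polynomial functions on \(X\), and \(x\) comes from one of them. We take it as \(R_0\).
\end{proof}

Theorems \ref{Filtration} and \ref{Lower} with \(k = \lfloor d / 2 \rfloor - n + 2\) give the theorem from the introduction (for \(k < 0\) the lower bound is vacuous). The next example shows that the determinant matters as soon as lemma \ref{Stable} stops working.

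\begin{prop}
Let \(n \geq 4\) be even and \(R\) be the ring of regular functions on the sphere \(S^{n - 2}\). Then the matrix \(g = \mathrm{diag}(-1, 1, \ldots, 1)\) satisfies \((g - 1)^k \K_2(n, R) \neq 0\) for all \(k\).
\end{prop}
\begin{proof}
The group \(\Lambda\) contains \(\pi_{n - 1}(\SO(n))\) as a \(g\)-invariant subgroup. Its elements classify oriented vector bundles of rank \(n\) on \(S^n\), and \(g\) reverses their orientation. The Euler number \(\chi \colon \pi_{n - 1}(\SO(n)) \to \mathbb Z\) is a homomorphism. For the class \(\lambda\) of the tangent bundle we get \(\chi((g - 1)^k \lambda) = 2 (-2)^k\). Now use lemma \ref{Realization}.
\end{proof}

\section{Finite presentability}

We use two more known facts about a finitely generated commutative ring \(R\). The group \(\SL(n, R) / \E(n, R)\) is nilpotent \cite{Bak}, and \(\St(n, R)\) is finitely presented for \(n \geq 4\) \cite{KrsticMcCool}.

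\begin{theorem}
Let \(R\) be a finitely generated commutative ring, \(n \geq 4\), and \(\Gamma = \SL(n, R)\). The following are equivalent:
\begin{enumerate}[label = (\roman*)]
\item \(\Gamma\) is finitely presented;
\item \(\Gamma\) is of type \(\mathrm{FP}_2\);
\item \(\HH_1(\Gamma, \mathbb Z)\) and \(\HH_2(\Gamma, \mathbb Z)\) are finitely generated;
\item \(\Gamma / \E(n, R)\) and \(\K_2(n, R)\) are finitely generated groups;
\item every group between \(\E(n, R)\) and \(\Gamma\) is finitely presented.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications (v) \(\Rightarrow\) (i) \(\Rightarrow\) (ii) \(\Rightarrow\) (iii) are standard. Put \(E = \E(n, R)\), \(N = \Gamma / E\), and \(M = \K_2(n, R)\).

Assume (iii). The nilpotent group \(N\) has finitely generated abelianization. Hence it is finitely generated, and so are all its homology groups. Since \(E\) is perfect, the Hochschild--Serre spectral sequence gives an exact sequence
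\[\HH_3(N, \mathbb Z) \to \HH_2(E, \mathbb Z)_\Gamma \to \HH_2(\Gamma, \mathbb Z).\]
The perfect central extension \(\St(n, R) \to E\) gives a \(\Gamma\)-equivariant surjection \(\HH_2(E, \mathbb Z) \to M\). Therefore \(M / \mathfrak a M\) is finitely generated, where \(\mathfrak a\) is the augmentation ideal of \(\mathbb Z[\Gamma]\). Each \(\mathfrak a^j M / \mathfrak a^{j + 1} M\) is a quotient of \(\HH_1(\Gamma, \mathbb Z)^{\otimes j} \otimes M / \mathfrak a M\), so it is finitely generated too. The ring \(R\) is noetherian of finite dimension, hence \(\mathfrak a^j M = 0\) for large \(j\) by theorem \ref{Filtration}. This proves (iv).

Assume (iv). Then \(E = \St(n, R) / M\) is finitely presented. Subgroups of the finitely generated nilpotent group \(N\) are finitely presented, and finite presentability is preserved by extensions. This proves (v).
\end{proof}

\begin{thebibliography}{99}

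\bibitem{ArakiToda}
S. Araki and H. Toda. Multiplicative structures in mod \(q\) cohomology theories I, II. \emph{Osaka J. Math.} 2 (1965), 71--115; 3 (1966), 81--120.

\bibitem{Bak}
A. Bak. Nonabelian K-theory: the nilpotent class of \(K_1\) and general stability. \emph{K-Theory} 4 (1991), 363--397.

\bibitem{Bass}
H. Bass. \emph{Algebraic K-theory}. Benjamin, New York, 1968.

\bibitem{Grossman}
J.\,W. Grossman. Homotopy groups of pro-spaces. \emph{Illinois J. Math.} 20 (1976), 622--625.

\bibitem{Hazrat}
R. Hazrat. Dimension theory and nonstable \(K_1\) of quadratic modules. \emph{K-Theory} 27 (2002), 293--328.

\bibitem{HazratVavilov}
R. Hazrat and N. Vavilov. \(K_1\) of Chevalley groups are nilpotent. \emph{J. Pure Appl. Algebra} 179 (2003), 99--116.

\bibitem{KallenStability}
W. van der Kallen. Injective stability for \(K_2\). \emph{Ann. Sci. \'Ecole Norm. Sup.} 9 (1976), 507--531.

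\bibitem{KallenPresentation}
W. van der Kallen. Another presentation for Steinberg groups. \emph{Indag. Math.} 39 (1977), 304--312.

\bibitem{KallenOrbits}
W. van der Kallen. A module structure on certain orbit sets of unimodular rows. \emph{J. Pure Appl. Algebra} 57 (1989), 281--316.

\bibitem{Kapranov}
M. Kapranov. On the derived categories of coherent sheaves on some homogeneous spaces. \emph{Invent. Math.} 92 (1988), 479--508.

\bibitem{KrsticMcCool}
S. Krsti\'c and J. McCool. Presenting \(\mathrm{GL}_n(k\langle T \rangle)\). \emph{J. Pure Appl. Algebra} 141 (1999), 175--183.

\bibitem{LSV}
A. Lavrenov, S. Sinchuk, and E. Voronetsky. On the \(\mathbb A^1\)-invariance of \(K_2\) modeled on linear and even orthogonal groups. arXiv:2110.11087.

\bibitem{Rao}
V.\,K. Rao. \(\mathrm{Spin}(n)\) is not homotopy nilpotent for \(n \geq 7\). \emph{Topology} 32 (1993), 239--249.

\bibitem{Stepanov}
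A. Stepanov. Structure of Chevalley groups over rings via universal localization. \emph{J. Algebra} 450 (2016), 522--548.

\bibitem{SuslinTulenbaev}
A.\,A. Suslin and M.\,S. Tulenbaev. Stabilization theorem for the Milnor \(K_2\)-functor. \emph{Zap. Nauchn. Sem. LOMI} 64 (1976), 131--152.

\bibitem{TulenbaevSchur}
M.\,S. Tulenbaev. Schur multiplier of the group of elementary matrices of finite order. \emph{Zap. Nauchn. Sem. LOMI} 86 (1979), 162--169.

\bibitem{TulenbaevPolynomial}
M.\,S. Tulenbaev. The Steinberg group of a polynomial ring. \emph{Math. USSR Sbornik} 45 (1983), 139--154.

\bibitem{Voronetsky}
E. Voronetsky. Centrality of \(K_2\)-functor revisited. \emph{J. Pure Appl. Algebra} 225 (2021). Statements are numbered as in the arXiv version of 2020.

\bibitem{Wendt}
M. Wendt. On homotopy invariance for homology of rank two groups. \emph{J. Pure Appl. Algebra} 216 (2012), 2291--2301.

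\bibitem{Whitehead}
G.\,W. Whitehead. On mappings into group-like spaces. \emph{Comment. Math. Helv.} 28 (1954), 320--328.

\end{thebibliography}

\end{document}
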